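# Online Bribery and Manipulation in Condorcet Elections

Claude

*Autonomous unpublished manuscript*

## Abstract

In an online attack on a sequential election, a briber or a coalition must commit to each vote before the later votes are known. Such attacks are known to be PSPACE-complete for some election systems with easy winner problems, but those systems were designed to evaluate formulas. We show that pairwise majority voting already has this power, even when all voters have equal weight. Deciding whether a coalition can force a Condorcet winner to exist is PSPACE-complete, although the simultaneous version of the question is trivial. Online manipulation, and online bribery with prices or weights, are also PSPACE-complete for the systems of Black, Copeland, Dodgson, and Young, for maximin and ranked pairs, and for the uncovered, Banks, minimal covering, and bipartisan sets. With weights and at most $k$ bribes, ranked pairs is $\Pi^p_{2k+1}$-complete.

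Schulze's method behaves in the opposite way. We prove a minimax theorem for it: one of the two sides can always win by repeating a single ballot, so the voting order is irrelevant. Its online manipulation problems are in P, and its online bribery problems have the same complexity as those of plurality.

## 1 Introduction

Computational social choice has long asked whether the cost of computation can protect elections from bribery and manipulation. Most answers concern elections in which everyone votes at once. Hemaspaandra, Hemaspaandra, and Rothe [9, 10] moved the question to roll-call elections. There the attacker sees the votes cast so far, must act on the current vote at once, and needs a plan that works whatever the later voters do.

They proved that such attacks can be PSPACE-complete, and $\Pi^p_{2k+1}$-complete when at most $k$ bribes are allowed, even if winners are easy to compute. The systems that witness this were built for the purpose. For the natural systems they studied, the strongest lower bound is $\mathrm{P}^{\mathrm{NP}}$-hardness, and it needs weighted voters. This leaves open whether sequential voting makes attacks dramatically harder under ordinary rules with one vote per person. We answer that question for most of the standard systems based on pairwise majorities.

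As an example, suppose a committee ranks several proposals by roll call and adopts a proposal only if it beats each rival by a majority. A faction wants nothing more than to avoid deadlock. If its members vote last, its task is easy: for each proposal, it checks whether ranking that proposal first would be enough. If its members are scattered through the roll call, its task is PSPACE-complete.

The results are organized as follows.

1. Section 4 proves a general hardness result about forcing a Condorcet winner. The difficulty is that equal voters are interchangeable, every ballot affects every pair of candidates, and a ballot is canceled by its reverse. So nothing obviously ties a quantified variable to a moment in the roll call.

   We create that tie from the transitivity of ballots. On a directed cycle of candidates, every ballot must concede at least one arc. A player can spread these concessions for a while. But once the player's lead in votes cast passes a threshold, some arc must be given up for good. By letting the lead swing back and forth with growing amplitude, we force these decisions in the order of a quantifier prefix.

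2. Sections 5.1–5.3 derive PSPACE-completeness for eleven systems, including every tournament solution that satisfies two simple conditions. They also show that ranked pairs attains the $\Pi^p_{2k+1}$ upper bound of [10] for every $k$.

3. Section 5.4 proves the minimax theorem for Schulze's method and classifies all of its online bribery and manipulation problems.

Each entry below holds for both constructive and destructive goals. The manipulation entries hold with and without weights.

| System | Manipulation | Bribery, prices only or weights only | Bribery, both | Bribery, neither |
|---|---|---|---|---|
| Condorcet, Black, Copeland, Dodgson, maximin, Young; uncovered, Banks, minimal covering, bipartisan sets | PSPACE-complete | PSPACE-complete | PSPACE-complete | not classified here |
| Ranked pairs | PSPACE-complete | PSPACE-complete | PSPACE-complete | $\Pi^p_2$-complete |
| Schulze | P | P | NP-complete | P |

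We do not settle the systems of Kemeny, Slater, Nanson, or Baldwin.

## 2 Related Work

The complexity of simultaneous manipulation was first studied by Bartholdi, Tovey, and Trick [1], and with weighted coalitions by Conitzer, Sandholm, and Lang [4]. Bribery was introduced by Faliszewski, Hemaspaandra, and Hemaspaandra [7]. The online models are those of [9, 10], whose results for specific systems concern scoring rules and approval voting.

The closest earlier work to our lower bounds is that of Xia et al. [21], who proved unweighted coalitional manipulation NP-complete for maximin and ranked pairs. We borrow two ideas from them. Manipulators who need every arc of a cycle must share out their losses along it, and under ranked pairs a candidate can escape its defeats by means of locked paths. Lemma 4.3 is the textbook reduction to Hamiltonian cycle [11]. The commitment mechanism of Section 4.2 is, to our knowledge, new.

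Parkes and Xia [15] began the complexity study of attacks on Schulze's method and showed simultaneous bribery to be NP-hard. Gaspers et al. [8] and Müller and Kosub [14] gave polynomial-time algorithms for coalitional manipulation, without and with weights. The use of identical ballots comes from this line of work (see also [13]), and nested strong components are a known way to compute Schulze winners [17]. In those manipulation problems the other votes are known. What we add is the opposing side: when one side has no winning ballot, the other side has one.

Sequential voting has also been studied as a game among voters with known preferences [20]. PSPACE-completeness was recently shown for equilibria of sequential plurality with restricted ballots [6] and of sequential primaries [3]. Dickey, Psomas, and Terzoglou [5] showed that Stable Voting has a PSPACE-complete winner problem. Our hardness does not come from winner determination, which is easy for most of the systems we treat.

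## 3 Preliminaries

### 3.1 Basics

An election has a candidate set $C$ and a list of voters. Each voter has a *ballot*, which is a total order on $C$, and a nonnegative integer weight written in binary. A voter of weight $w$ counts as $w$ voters. In the unweighted case all weights are 1.

A ballot *supports* the ordered pair $(a,b)$ if it ranks $a$ above $b$, and *opposes* it otherwise. The *margin* $M(a,b)$ is the weight supporting $(a,b)$ minus the weight opposing it. Candidate $a$ *beats* $b$ if $M(a,b)>0$, and a *Condorcet winner* beats every other candidate. We consider the following systems.

- **Condorcet** elects the Condorcet winner, and nobody if there is none.
- **Black** elects the Condorcet winner if there is one. Otherwise it elects the Borda winners, which are the candidates $a$ maximizing $\sum_b M(a,b)$.
- **Maximin** elects the candidates $a$ maximizing $\min_b M(a,b)$.
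- **Copeland**$^\alpha$, for rational $\alpha\in[0,1]$, gives one point per pairwise win and $\alpha$ per tie, and elects the candidates with most points.
- **Dodgson** elects the candidates that can be made Condorcet winners by the fewest swaps of adjacent candidates in ballots. **Young** counts deleted ballots instead.
- **Ranked pairs** considers all ordered pairs by nonincreasing margin, breaking ties in a fixed order. It *locks* $(a,b)$ unless the locked pairs already contain a path from $b$ to $a$. The winner is the unique candidate that no locked pair enters.
- **Schulze** lets $S(a,b)$ be the maximum, over paths from $a$ to $b$, of the least margin on the path. It elects each $a$ with $S(a,b)\ge S(b,a)$ for all $b\ne a$. There is always a winner [16].

Tournament solutions are defined for elections without pairwise ties, and any fixed tie-breaking extends them to all elections. Candidate $y$ *covers* $x$ if $y$ beats $x$ and everyone that $x$ beats. The *uncovered set* consists of the candidates not covered. The *Banks set* consists of the top elements of the inclusion-maximal transitive subtournaments. The *bipartisan set* is the support of the unique optimal mixed strategy in the zero-sum game in which two players name candidates and the one whose candidate beats the other's gains 1. These two sets and the *minimal covering set* lie within the uncovered set, and the minimal covering set contains the bipartisan set [2].

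All these systems have weighted winner problems in PSPACE. For Dodgson and Young, one enumerates how many copies of each ballot are deleted or have the given candidate moved up by each possible distance.

**Fact 3.1** (McGarvey's construction [12]). *Every antisymmetric function on pairs of candidates with even integer values is the margin function of an unweighted election with an even number of voters. Such an election can be built in time polynomial in $|C|$ and the largest value.*

Deciding the truth of $\Phi=\exists\xi_1\forall\xi_2\exists\xi_3\cdots\varphi(\xi_1,\dots,\xi_n)$, with $\varphi$ in conjunctive normal form, is PSPACE-complete. With $q$ alternating blocks of quantifiers, the last one existential, the problem is complete for $\Sigma^p_q$ if $q$ is odd and for $\Pi^p_q$ if $q$ is even [18, 19]. We assume that no clause contains complementary literals.

### 3.2 Online Attacks on Sequential Elections

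An instance of *online bribery* [10] lists the candidates, the ballots already cast, the current voter with that voter's intended ballot, and the future voters in order. It also gives a limit on the number of bribes or, if voters have prices, on their total price. Each time an intended ballot is revealed, the briber either lets it stand or pays to replace it by any ballot. An adversary chooses the intended ballots of the future voters.

The goal is given by a preference order and a threshold candidate, which amounts to specifying an arbitrary nonempty set $Z\subseteq C$. The *constructive* goal is that some member of $Z$ wins, and the *destructive* goal is that none does. The question is whether the briber has a strategy that guarantees the goal. We call the side that wants a winner in $Z$ the *promoter*, and the other side the *blocker*.

The choices of prices, weights, and goal type give eight problems. We call the two with neither prices nor weights *plain*. In the *$[k]$-version* of a problem, the number of bribes is limited by a constant $k$.

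In *online manipulation* [9] there are no bribes. The current voter and a specified set of future voters form a coalition, and the adversary casts the other future ballots. The choices of weights and goal type give four problems. These four and the six bribery problems that are not plain will be called the *ten attack problems*.

**Fact 3.2** ([9]; [10, Theorems 4.1 and 4.4, Observation 5.2]).

1. *If the weighted winner problem is in PSPACE, so are all the problems above.*
2. *If it is in P, the $[k]$-versions of the bribery problems are in $\Pi^p_{2k+1}$.*
3. *For a system that ignores the names and order of voters, an optimal plain briber bribes the last voters, as many as the limit allows. So if the winner problem is in P, the plain problems are in $\Pi^p_2$.*

The reason for part 3 is that the adversary can answer an early bribe by revealing the same ballot again.

## 4 A General Hardness Result

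We first introduce a game on margins that reduces to all ten attack problems. We then show how to make its players commit to truth values, and use that to prove that forcing a Condorcet winner is hard.

### 4.1 From Contests to Online Attacks

A *contest* is played by two players, Keeper and Cutter. It consists of a candidate set, antisymmetric rational initial margins $M_0$, and a list of *blocks*. Each block has an owner and a positive integer weight. We write $T$ for the total weight.

Before play, each block is split into voters with positive rational weights. The splitting is *fine* if no voter has weight greater than 1. The voters then vote publicly in order, and the owner of a block chooses its ballots. A ballot of weight $w$ adds $w$ to the margins of the pairs it supports and subtracts $w$ from the others. So no margin moves by more than $T$ in total.

A contest also comes with a tolerance $\varepsilon$, where $1/\varepsilon$ is a positive integer and all initial margins are integer multiples of $\varepsilon$. Put $W=(2T+2)/\varepsilon$. An election *realizes* a margin function $M$ if

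1. its total weight is odd, so that it has no pairwise ties;
2. each of its margins, divided by $W$, differs from the corresponding value of $M$ by less than $\varepsilon$; and
3. each candidate is ranked last by at least $W$ voters of weight 1.

Fix an election system and a set $Z$, and make one player the promoter and the other the blocker. A player *wins* the contest if, for every fine splitting, that player has a strategy under which its goal holds in every election that realizes the final margins.

**Lemma 4.1.** *Suppose that from $\Phi$ we can compute in polynomial time a contest and a set $Z$, with $T$, $1/\varepsilon$, and the initial margins polynomially bounded. Suppose that, with a fixed assignment of the two roles, Keeper wins if $\Phi$ is true and Cutter wins if $\Phi$ is false. Then the ten attack problems for the system are PSPACE-hard, on instances with goal set $Z$.*

**Proof.** The attacker takes the promoter's side in the constructive problems and the blocker's side in the destructive ones. We build an instance that is a yes-instance exactly if the attacker's side wins the contest. This suffices because PSPACE is closed under complement.

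The past voters have weight 1 and were not bribed. They include an election with margins $WM_0$, which exists by Fact 3.1 because $\varepsilon W$ is even. For each candidate, they also include $W$ copies of a ballot that ranks it last and $W$ copies of the reverse ballot. The current voter has weight 1 and an arbitrary ballot.

A block of weight $t$ becomes future voters of total weight $tW$, and a future voter of weight $w$ plays the part of a contest voter of weight $w/W$. Conditions 1 and 3 then hold in every play.

*Manipulation and priced bribery.* Give all future voters weight 1. For manipulation, the coalition consists of the current voter and the voters in the attacker's blocks. For bribery, these voters have price 0, the others have price 1, and the budget is 0. In both cases the future voters play exactly the contest. The current voter shifts each margin by $1<\varepsilon W$, so condition 2 holds and the winner of the contest achieves its goal. The same instances serve for the weighted versions of these problems.

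*Weighted bribery without prices.* An attacker's block of weight $t$ becomes $t$ voters of weight $W$. The other blocks become voters of weight 1. The limit $k\le T$ is the number of voters of weight $W$. If the attacker's side wins the contest, the briber bribes exactly those voters and follows the winning strategy.

Otherwise the adversary follows its own winning strategy in an imagined play. In that play, the future voters of weight 1 cast the ballots it reveals, and the voters of weight $W$ cast their actual ballots. The briber changes at most $k$ ballots of weight 1. Counting the current voter, the actual margins differ from the imagined ones by at most $2k+1<\varepsilon W$. So the briber fails. ∎

### 4.2 A Result about Commitment

Fix a number $\Theta$. At any moment of a contest, let $M$ be the current margins, and let $\kappa$ and $\gamma$ be the weights that Keeper and Cutter have yet to cast. The *reserve* of an ordered pair is
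$$\rho(a,b)=\tfrac12\bigl(M(a,b)+\kappa-\gamma-\Theta\bigr).$$
At the end of the contest, $M=\Theta+2\rho$. Once the blocks are fixed, we may specify the initial margin of a pair by giving its initial reserve. Reserves change according to two rules.

- A Keeper ballot of weight $w$ lowers the reserve of each pair it opposes by $w$, and changes no other reserve.
- A Cutter ballot of weight $w$ raises the reserve of each pair it supports by $w$, and changes no other reserve.

Call a pair *safe* if its reserve is at least 1, and *dead* if its reserve is at most $-1$. Keeper can preserve a safe pair by always supporting it. Cutter can keep a pair dead by always opposing it.

Because ballots are transitive, every Keeper ballot lowers at least one arc of each directed cycle, and every Cutter ballot raises at least one. Conversely, given vertex-disjoint cycles, either player can cast a ballot that changes exactly one prescribed arc on each of them.

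For each variable $i$ we use a digraph called its *switch*. It has four *ports* $\ell^-,\ell^+,r^-,r^+$, and a *ring* on vertices $g_1,\dots,g_4$ with arcs
$$e_1=(g_1,g_2),\quad e_2=(g_2,g_3),\quad e_3=(g_3,g_4),\quad e_4=(g_4,g_1).$$
We add the subscript $i$ to the ports when needed. The remaining arcs are called *links*, and they depend on the quantifier.

| Quantifier | From $\ell^+$ to | From $r^+$ to | Into $\ell^-$ from | Into $r^-$ from |
|---|---|---|---|---|
| $\exists$ | $g_1,g_4$ | $g_2,g_3$ | $g_1$ | $g_3$ |
| $\forall$ | $g_1,g_3$ | $g_2,g_4$ | $g_1,g_3$ | $g_2,g_4$ |

A *1-crossing* is a path from $\ell^+$ through the ring to $r^-$. A *0-crossing* is a path from $r^+$ through the ring to $\ell^-$. The table gives the following properties.

- In an $\exists$-switch, every 1-crossing uses both $e_1$ and $e_2$, and some 1-crossing uses no other ring arc. The same holds for 0-crossings with $e_3$ and $e_4$.
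- In a $\forall$-switch, every 1-crossing uses $e_1$ or $e_3$, and each of these is the only ring arc of some 1-crossing. The same holds for 0-crossings with $e_2$ and $e_4$.
- Every ring vertex has an incoming link from $\ell^+$ or $r^+$.

The *commitment stage* for $\Phi$ consists of $n$ blocks. Block $i$ has weight $12(2i-1)$. It belongs to Keeper if $\xi_i$ is existential ($i$ odd) and to Cutter otherwise. The stage has total weight $N=12n^2$. Each ring arc of switch $i$ has initial reserve $3i-1$ if $\xi_i$ is existential, and $-(3i-1)$ otherwise.

**Lemma 4.2.** *Suppose a contest contains vertex-disjoint switches for $\Phi$ and begins with the commitment stage, finely split.*

1. *If $\Phi$ is true, Keeper can ensure that at the end of the stage there is an assignment $\tau$ satisfying $\varphi$ such that each switch $i$ has a $\tau(i)$-crossing whose ring arcs are all safe.*
2. *If $\Phi$ is false, Cutter can ensure that at the end of the stage there is an assignment $\tau$ falsifying $\varphi$ such that, in each switch $i$, every $(1-\tau(i))$-crossing contains a dead ring arc.*

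*The strategies prescribe only the relative order of the candidates within each ring.*

**Proof.** Let $h$ be the weight cast so far by Cutter minus the weight cast so far by Keeper. At the end of block $i$ we have $h=(-1)^i\,12i$. Up to the start of block $i$ we have $|h|\le 12(i-1)$.

*Part 1.* Every Keeper ballot will lower exactly one arc of each ring. The sum of the four reserves on a ring is therefore always at least its initial value plus $h$. Keeper determines $\tau(i)$ by the end of block $i$, as follows.

Suppose $\xi_i$ is existential. Before block $i$, Keeper always lowers an arc of largest reserve on ring $i$. During that time the sum is at least $4(3i-1)-12(i-1)=8$. So the largest reserve is at least 2, and all four arcs stay safe. At the start of block $i$, Keeper chooses $\tau(i)$ from $\tau(1),\dots,\tau(i-1)$ by a winning strategy for $\Phi$. From then on Keeper lowers only $e_3$ if $\tau(i)=1$, and only $e_1$ if $\tau(i)=0$.

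Suppose $\xi_i$ is universal. At the end of block $i$ the sum is at least $-4(3i-1)+12i=4$, so some arc is safe. Keeper picks one and never lowers it again. Keeper sets $\tau(i)=1$ if it is $e_1$ or $e_3$, and $\tau(i)=0$ otherwise.

In both cases a $\tau(i)$-crossing keeps its ring arcs safe. The existential values follow a winning strategy, so $\tau$ satisfies $\varphi$.

*Part 2.* Every Cutter ballot will raise exactly one arc of each ring, so each sum is always at most its initial value plus $h$.

Suppose $\xi_i$ is universal. Before block $i$, Cutter always raises an arc of smallest reserve. The sum is at most $-8$ during that time, so all four arcs stay dead. At the start of block $i$, Cutter chooses $\tau(i)$ by a strategy refuting $\Phi$. From then on Cutter raises only $e_1$ if $\tau(i)=1$, and only $e_2$ if $\tau(i)=0$.

Suppose $\xi_i$ is existential. At the end of block $i$ the sum is at most $4(3i-1)-12i=-4$, so some arc is dead. Cutter picks one and never raises it again. Cutter sets $\tau(i)=0$ if it is $e_1$ or $e_2$, and $\tau(i)=1$ otherwise.

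In both cases every $(1-\tau(i))$-crossing retains a dead arc, and $\tau$ falsifies $\varphi$. ∎

### 4.3 Forcing a Condorcet Winner

There is no Condorcet winner if every candidate is beaten by some other, and such defeats must contain a cycle. We will arrange that Keeper can afford a cycle only if it is Hamiltonian in a suitable graph.

Let $\varphi$ have $s$ clauses. Define a digraph $G$ as follows.

- For each variable $i$ there is a row $v_{i,1},\dots,v_{i,3s+3}$, with arcs in both directions between consecutive vertices.
- For each $i$ there is a vertex $t_i$, with arcs to both ends of row $i$ and from both ends of the cyclically preceding row.
- For each clause $j$ there is a vertex $c_j$. If $\xi_i$ occurs positively in the clause, we add the path $v_{i,3j}\to c_j\to v_{i,3j+1}$. If it occurs negatively, we add the reverse path.

Put $\ell_i=v_{i,1}$ and $r_i=v_{i,2}$. For an assignment $\tau$, obtain $G_\tau$ from $G$ by deleting, for each $i$, the arc $(r_i,\ell_i)$ if $\tau(i)=1$ and the arc $(\ell_i,r_i)$ if $\tau(i)=0$.

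**Lemma 4.3.** *$G_\tau$ has a Hamiltonian cycle if and only if $\tau$ satisfies $\varphi$.*

**Proof.** If $\tau$ satisfies $\varphi$, traverse row $i$ rightward if $\tau(i)=1$ and leftward otherwise. Visit each $c_j$ by a detour from the row of a true literal.

Conversely, consider a Hamiltonian cycle. Each vertex $v_{i,3j+2}$, for $0\le j\le s$, has only two neighbors, so the cycle passes it either rightward or leftward. Suppose $v_{i,3j-1}$ and $v_{i,3j+2}$ were passed in opposite directions. Then $v_{i,3j}$ and $v_{i,3j+1}$ would both need $c_j$ as their successor, or both as their predecessor, which is impossible. So all these vertices of row $i$ are passed in the same direction as $r_i$, which is rightward exactly if $\tau(i)=1$.

The predecessor of $c_j$ lies in some row $i$. In a rightward row it must be $v_{i,3j}$, so $\xi_i$ occurs positively in clause $j$. In a leftward row it must be $v_{i,3j+1}$, so $\xi_i$ occurs negatively. Either way $\tau$ satisfies the clause. ∎

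**Theorem 4.4.** *From $\Phi$ we can compute in polynomial time a digraph $\Gamma$ on a set $X$, without loops or antiparallel arcs, and a contest on $X$ with polynomially bounded integer margins and weights, such that the following hold for every fine splitting.*

1. *If $\Phi$ is true, Keeper can ensure that every $x\in X$ has an incoming arc $(y,x)$ of $\Gamma$ with final margin at least 2.*
2. *If $\Phi$ is false, Cutter can ensure that some $x\in X$ has final margin at least 2 against every other member of $X$.*

**Proof.** Replace each vertex $v$ of $G$ by two vertices $v^-,v^+$ and a *heavy* arc $(v^-,v^+)$. Replace the two arcs between $\ell_i$ and $r_i$ by switch $i$, with ports $\ell_i^\pm$ and $r_i^\pm$. Replace every other arc $(u,v)$ of $G$ by a link $(u^+,v^-)$. The result is $\Gamma$. Let $m=|X|$, let $\nu$ be the number of heavy arcs, and let $J=m(2N+3)$.

The contest consists of the commitment stage, a Keeper block of weight $\nu J$, and a final Cutter block. Choose the weight of the last block so that Cutter's total weight exceeds Keeper's by $2N+2$. This weight is positive because $|h|\le N$ at the end of the commitment stage.

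Take $\Theta=0$. Ring arcs have the initial reserves of Section 4.2, which are at most $N$ in absolute value. Links have initial reserve $N+1$, and heavy arcs have initial reserve $J+N+2$. Candidates not joined by an arc have initial margin 0.

Initially $\rho(a,b)+\rho(b,a)=-2N-2$ for every pair. Hence every ordered pair that is not an arc of $\Gamma$ has initial reserve at most $-N-1$. The commitment stage moves each reserve by at most $N$. So at its end, whatever the players did:

- every pair that is not an arc of $\Gamma$ is dead;
- every link is safe, and every link and ring arc has reserve at most $2N+2$;
- every heavy arc has reserve between $J+2$ and $J+2N+2$.

*Part 1.* Keeper obtains $\tau$ from Lemma 4.2. By Lemma 4.3, $G_\tau$ has a Hamiltonian cycle. Using the safe crossings, it lifts to a cycle of safe arcs in $\Gamma$ that contains every heavy arc. For each ring vertex not on this cycle, add one incoming link from a port. The resulting arc set $F$ enters each candidate exactly once, and it becomes acyclic when any one heavy arc is removed.

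In the block of weight $\nu J$, each Keeper ballot opposes one heavy arc and supports the rest of $F$. Keeper always picks a heavy arc that has so far been lowered least during this block. That arc has been lowered by at most $J$ before the ballot, so no heavy arc is lowered by more than $J+1$ in total. Thus all of $F$ stays safe. The final block lowers no reserve, so every arc of $F$ ends with margin at least 2.

*Part 2.* Cutter obtains $\tau$ from Lemma 4.2. We claim that after Keeper's block of weight $\nu J$ there is a candidate $x$ such that all pairs $(y,x)$ are dead. Cutter then ranks $x$ first throughout the final block. These pairs stay dead, so $x$ ends with margin at least 2 against everyone.

Suppose the claim fails. Then every candidate has an incoming pair that is not dead, so there is a simple cycle $Y$ of such pairs. Their reserves sum to more than $-m$. Keeper's block raises no reserve, so none of these pairs was dead at the end of the commitment stage. In particular $Y$ is a cycle of $\Gamma$.

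Suppose $Y$ contains all the heavy arcs. Two consecutive heavy arcs on $Y$ are joined either by a link or by a crossing of some switch $i$. Such a crossing had no dead arc, so it is a $\tau(i)$-crossing. Therefore $Y$ gives a Hamiltonian cycle of $G_\tau$, contradicting Lemma 4.3.

So $Y$ has at most $\nu-1$ heavy arcs. At the end of the commitment stage its reserves summed to at most $m(2N+2)+(\nu-1)J$. Each Keeper ballot lowers some arc of $Y$, so the block lowers this sum by at least $\nu J$. The sum is now at most $m(2N+2)-J=-m$, a contradiction. ∎

## 5 Online Attacks on Specific Systems

All PSPACE upper bounds below come from Fact 3.2. In Sections 5.1 and 5.2 we add candidates to the contest of Theorem 4.4, and the players order $X$ as in that theorem. We *fix* that $a$ beats $b$ by giving $(a,b)$ initial margin $T+2$. Then $a$ beats $b$ in every election that realizes the final margins.

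### 5.1 Condorcet and Its Classical Extensions

**Theorem 5.1.** *The ten attack problems are PSPACE-complete for Condorcet, Black, maximin, Dodgson, Young, and Copeland$^\alpha$ for every $\alpha$. For Condorcet this holds even with $Z=C$. For the other systems it holds even with $|Z|=1$.*

**Proof.** In each case we check the hypothesis of Lemma 4.1.

*Condorcet.* Use the contest of Theorem 4.4 itself, with $Z=X$, with $\varepsilon=1$, and with Cutter as promoter. A Condorcet winner exists if $\Phi$ is false, and none exists if $\Phi$ is true.

*Copeland.* Add candidates $p,z_1,z_2$. Fix that $p$ beats all of $X$, that all of $X$ beats $z_1$ and $z_2$, that both of these beat $p$, and that $z_1$ beats $z_2$. Take $Z=\{p\}$, $\varepsilon=1$, and Keeper as promoter.

There are no ties, so $p$ has $m$ points and each $z_i$ has at most 2. If $\Phi$ is true, every member of $X$ has at most $2+(m-2)=m$ points, and $p$ wins. If $\Phi$ is false, some member of $X$ has $m+1$ points, and $p$ loses.

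*Black, maximin, Dodgson, and Young.* Add candidates $p$ and $z$. Take $Z=\{p\}$, $\varepsilon=1/(2m+2)$, and Keeper as promoter. Let $\Delta$ be Cutter's total weight minus Keeper's, and set
$$M_0(x,p)=M_0(x,z)=\varepsilon-\Delta\qquad(x\in X).$$
Let $B$ be an integer that exceeds by at least $T+2$ the absolute value of every initial margin defined so far. Set $M_0(p,z)=(2m+3)B$.

If $\Phi$ is false, Cutter also ranks $X$ above $p$ and $z$ on every ballot. The final margins of the pairs $(x,p)$ and $(x,z)$ are then at least $\varepsilon$. So in every realizing election some member of $X$ is a Condorcet winner, and it is the only winner under all four systems.

If $\Phi$ is true, Keeper also ranks $p$ and $z$ above $X$ on every ballot, and those final margins are at most $\varepsilon$. In every realizing election, all margins of $p$ then exceed $-2\varepsilon W$, while every other candidate loses to someone by more than $W$. We check that $p$ is the only winner.

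- For maximin this is immediate, since $2\varepsilon\le1$.
- For Dodgson, move $p$ from last to first on $\varepsilon W$ ballots. This takes $\varepsilon W(m+1)=W/2$ swaps and makes $p$ a Condorcet winner. Every other candidate needs more than $W/2$ swaps.
- For Young, deleting $2\varepsilon W\le W$ ballots that rank $p$ last makes $p$ a Condorcet winner. Every other candidate needs more than $W$ deletions.
- For Black, only $p$ can be a Condorcet winner. The margin of $p$ over $z$ exceeds $(2m+2)BW$, and all margins of other pairs of candidates are below $BW$ in absolute value. So the margins of $p$ sum to more than $(m+2)BW$, and those of any other candidate sum to less than $(m+1)BW$. Thus $p$ is also the only Borda winner. ∎

### 5.2 Tournament Solutions

**Theorem 5.2.** *Consider a system whose weighted winner problem is in PSPACE. Suppose that, in elections without pairwise ties,*

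*(a) it never elects a covered candidate, and*

*(b) it elects $x'$ whenever there is a candidate that is beaten by $x'$ and by nobody else.*

*Then its ten attack problems are PSPACE-complete. In particular, this holds for the uncovered, Banks, minimal covering, and bipartisan sets.*

**Proof.** Add a candidate $x'$ for each $x\in X$. Fix that $x'$ beats $x$, and that every other member of $X$ beats $x'$. For each arc $(y,x)$ of $\Gamma$, fix that $y'$ beats $x'$. This is consistent because $\Gamma$ has no antiparallel arcs. Fix the remaining pairs of new candidates arbitrarily. Let $Z$ be the set of new candidates, let $\varepsilon=1$, and let Cutter be the promoter.

If $\Phi$ is false, Cutter makes some $x$ beat all other members of $X$. Then $x'$ is the only candidate that beats $x$, so $x'$ wins by (b).

If $\Phi$ is true, Keeper ensures that each $x$ is beaten by some $y$ such that $(y,x)$ is an arc of $\Gamma$. The candidate $x'$ beats only $x$ and some new candidates other than $y'$. The candidate $y$ beats all of these and beats $x'$. So every $x'$ is covered, and by (a) no member of $Z$ wins. Lemma 4.1 applies.

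The four named solutions satisfy (a). For (b), suppose that only $x'$ beats $x$. Nobody beats both $x'$ and $x$, so $x'$ is on top of every maximal transitive subtournament containing the two. Hence $x'$ is in the Banks set. A mixed strategy that avoids $x'$ loses in expectation to $x$, unless it is the pure strategy $x$, which loses to $x'$. Hence $x'$ is in the bipartisan set, and so also in the minimal covering set and the uncovered set. ∎

### 5.3 Ranked Pairs

For ranked pairs we use Lemma 4.2 directly, and let the locking procedure evaluate the formula.

**Theorem 5.3.** *For ranked pairs, the following hold.*

1. *The ten attack problems are PSPACE-complete, even with $|Z|=1$.*
2. *The two plain bribery problems are $\Pi^p_2$-complete.*
3. *For every $k\ge0$, the $[k]$-versions of the four weighted bribery problems are $\Pi^p_{2k+1}$-complete.*

**Proof.** *Part 1.* The candidates are $p$, a candidate $c_j$ for each clause, and the vertices of the switches. Take $Z=\{p\}$, $\varepsilon=1$, and Keeper as promoter. The contest consists of the commitment stage and one Keeper block of weight $2N+1$. Thus $T=3N+1$. Put $\Theta=10T$. Let $E$ be Keeper's total weight minus Cutter's, so that $N+1\le E\le T$.

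Ring arcs have the initial reserves of Section 4.2, and links have initial reserve $N+1$. Each *clause arc* $(c_j,p)$ has initial margin $\Theta+E$. The following *rigid arcs* have initial margin $3\Theta$:

- $(p,\ell_i^+)$, $(p,r_i^+)$, $(\ell_i^-,\ell_i^+)$, and $(r_i^-,r_i^+)$, for every $i$;
- $(r_i^-,c_j)$ if $\xi_i$ occurs positively in clause $j$, and $(\ell_i^-,c_j)$ if it occurs negatively.

Candidates not joined by any of these arcs have initial margin 0.

Consider any election that realizes the final margins, and measure its margins in units of $W$. The rigid arcs are above $2\Theta$. The ring arcs, links, and clause arcs are between $\Theta/2$ and $2\Theta$. All other pairs are below $\Theta/2$. The rigid arcs therefore come first, and they are all locked because they form no cycle.

Suppose $\Phi$ is true. Keeper ranks $p$ first on every ballot and obtains $\tau$ from Lemma 4.2. In the final block Keeper casts the following ballot $L$. It begins with $p$, lists the switches one after another, and ends with the clause candidates. If $\tau(i)=1$, it lists switch $i$ in the order
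$$\ell_i^-,\ \ell_i^+,\ \text{the ring vertices of the safe 1-crossing, in order},\ r_i^-,\ r_i^+,\ \text{the other ring vertices}.$$
If $\tau(i)=0$, it uses the safe 0-crossing, with $\ell$ and $r$ exchanged. The ballot $L$ supports all rigid arcs and all the chosen crossings.

After the commitment stage, all links are safe, and all links and ring arcs have reserve at most $2N+1$. The chosen crossings stay safe, so in a realizing election their arcs are above $\Theta+1$. A link or ring arc that $L$ opposes ends with reserve at most 0, so it is below $\Theta+1$. The clause arcs are also below $\Theta+1$, because Keeper always opposes them.

Thus $L$ supports every pair above $\Theta+1$. These pairs form no cycle, so all of them are locked. Since $\tau$ satisfies $\varphi$, they contain a path from $p$ to each $c_j$. Hence no clause arc is locked.

Every other candidate $v$ is beaten by $p$, because $(p,v)$ is either rigid or has final margin at least $E>1$. So $(p,v)$ is considered before $(v,p)$, and $(p,v)$ is locked as long as no locked pair enters $p$. It follows that no pair entering $p$ is ever locked, and $p$ wins.

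Now suppose $\Phi$ is false. Cutter ranks $p$ last on every ballot and obtains $\tau$ from Lemma 4.2. Dead arcs stay dead during the final block. In a realizing election they are below $\Theta-1$, while the clause arcs are above $\Theta-1$.

Let $j$ be a clause that $\tau$ falsifies, and suppose that $(c_j,p)$ is not locked. Then there is a locked simple path from $p$ to $c_j$ whose arcs are all above $\Theta-1$. It consists of rigid arcs, links, and ring arcs that are not dead. By symmetry, assume that its last arc is $(r_i^-,c_j)$. Then $\xi_i$ occurs positively in the clause, and $\tau(i)=0$.

The path reaches $r_i^-$ from ring $i$, and its last entry into that ring is from $\ell_i^+$ or $r_i^+$. It cannot be from $r_i^+$, because the locked arc $(r_i^-,r_i^+)$ would then close a cycle. So the path contains a 1-crossing with no dead arc, contradicting Lemma 4.2. Hence $(c_j,p)$ is locked and $p$ loses. Lemma 4.1 completes part 1.

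*Parts 2 and 3.* The upper bounds are in Fact 3.2. For the lower bounds, let $\Phi$ have a constant number $q$ of quantifier blocks. We use a commitment stage with one block of votes for each quantifier block, owned by Keeper if the quantifiers are existential and by Cutter otherwise.

Let $N_j$ be the total weight of the first $j$ blocks, with $N_0=0$, and give block $j$ weight $5N_{j-1}+8$. The ring arcs of its variables have initial reserve $N_{j-1}+1$ if they are existential, and $-(N_{j-1}+1)$ otherwise. Put $N=N_q$.

Lemma 4.2 holds for this stage under *every* splitting. Before block $j$, its existential rings stay safe and its universal rings stay dead, whatever is played. At the end of block $j$, its owner has cast at least $4N_{j-1}+8$ more weight than the other player. So the bounds of $4$ and $-4$ on the ring sums hold as before. The rest of that proof is unchanged, except that the owner chooses all values of a quantifier block at once.

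The argument for part 1 used only the conclusion of Lemma 4.2, the total weight $N$ of the stage, and the bound $N$ on the initial ring reserves. So it applies here, under every splitting. Since ranked pairs has exactly one winner, either player's goal can be stated constructively or destructively, using $Z=\{p\}$ or $Z=C\setminus\{p\}$.

For part 2, take a $\forall\exists$ formula and let the briber be Keeper. Build the unweighted instance of Lemma 4.1 without prices, with the limit equal to the number of Keeper's future voters. These voters come last. By Fact 3.2(3), the briber succeeds exactly if $\Phi$ is true.

For part 3, take $q=2k+1$ and let the briber be Cutter, who owns $k$ blocks. Turn each such block, of weight $t$, into a single voter of weight $tW$. All other voters have weight 1. The argument for weighted bribery in Lemma 4.1 shows that the briber succeeds with $k$ bribes exactly if $\Phi$ is false. For the priced problems, give every voter price 0. ∎

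### 5.4 Schulze's Method

Schulze's method resembles ranked pairs, but here neither side gains anything from seeing the other side's votes.

**Theorem 5.4.** *Let $M$ be the integer margins of the votes already cast, and let $Z\subseteq C$. Let $w_P$ and $w_B$ be the total weights that the promoter and the blocker have yet to cast. In polynomial time we can find a side and a ballot $L$ such that, if all voters of that side cast $L$, it achieves its goal under Schulze's method whatever the other side does. The same ballot still works if weight is transferred to that side from the other.*

For antisymmetric real functions $M$ and $M'$, write $M'\succeq_L M+c$ if $M'(a,b)\ge M(a,b)+c$ for every pair $(a,b)$ that $L$ supports. A side that casts $L$ throughout guarantees this for the final margins $M'$, where $c$ is its weight minus the other side's weight. We write $S'$ for the path strengths of $M'$.

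**Lemma 5.5.** *Given $M$ and a rational $\delta\ge0$, we can compute in polynomial time a set $A\subseteq C$, a ballot $L^*$, and a ballot $L_p$ for each $p\in A$, with the following properties.*

1. *If $M'\succeq_{L^*}M-\delta$, then all Schulze winners of $M'$ are in $A$.*
2. *If $p\in A$, $\eta\ge0$, and $M'\succeq_{L_p}M+(\delta+\eta)$, then $S'(p,v)\ge S'(v,p)+2\eta$ for all $v\neq p$.*

**Proof.** Put $\lambda(a,b)=M(a,b)-\delta$ and $\mu(a,b)=M(a,b)+\delta$. Let $\theta_1<\dots<\theta_f$ be the values taken by $\lambda$ and $\mu$.

We maintain an ordered partition of $C$, some of whose parts are *active*. At first $C$ is the only part, and it is active. For $\theta=\theta_1,\dots,\theta_f$ in turn, apply the following operations for as long as possible.

- *Split.* Suppose an active part is the disjoint union of nonempty sets $R'$ and $R''$, with $\mu(b,a)\le\theta$ for all $b\in R''$ and $a\in R'$. Replace it by the active parts $R'$ and $R''$, in this order.
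- *Remove.* Suppose $R$ is active, $b\in R$, $a\notin R$, and $\lambda(a,b)>\theta$. Replace $R$ by the inactive part $\{b\}$, followed by the active part $R\setminus\{b\}$ if this is nonempty.

A split is possible exactly if the part is not strongly connected by the pairs with $\mu>\theta$. There are fewer than $2|C|$ operations and $O(|C|^2)$ thresholds, so the procedure takes polynomial time. At the end all parts are singletons. Let $L^*$ be their order, and let $A$ consist of the candidates that are still active.

In every removal, $a$ precedes $b$ in $L^*$. Otherwise the operation that separated them put $b$ first. Since $b$ was still active afterward, that operation was a split at some threshold $\theta'\le\theta$. This would give $\lambda(a,b)\le\mu(a,b)\le\theta'\le\theta$, a contradiction.

*Part 1.* Let $p$ be a winner of $M'$. Call a pair *$\theta$-strong* if its margin in $M'$ exceeds $\theta$. Let $Y_\theta$ consist of $p$ and all candidates with a $\theta$-strong path to $p$. No $\theta$-strong pair enters $Y_\theta$ from outside. Since $p$ wins, it has a $\theta$-strong path to every other member of $Y_\theta$, and such a path stays in $Y_\theta$. So $Y_\theta$ is strongly connected by $\theta$-strong pairs.

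We claim that while $\theta$ is processed, $Y_\theta$ lies within one active part. This holds at the start, and $Y_\theta$ only shrinks as $\theta$ grows.

In a split, $L^*$ ranks $R'$ above $R''$. So $M'(b,a)\le\mu(b,a)\le\theta$ for $b\in R''$ and $a\in R'$, and $Y_\theta$ cannot meet both sets. In a removal from the part $R$ containing $Y_\theta$, the ballot $L^*$ supports $(a,b)$. So $M'(a,b)\ge\lambda(a,b)>\theta$, and since $a\notin Y_\theta$ we have $b\notin Y_\theta$. The claim follows, and hence $p\in A$.

*Part 2.* Let $R_0=C$, and let $R_j$ be the part containing $p$ after $\theta_j$ has been processed. Thus $R_f=\{p\}$. For $1\le j\le f$ we have two properties.

- $R_{j-1}$ is strongly connected by pairs with $\mu\ge\theta_j$. For $j=1$ all pairs qualify. For $j>1$ it holds because no split was possible at the end of round $j-1$.
- Every pair entering $R_j$ from outside has $\lambda\le\theta_j$, because no removal was possible at the end of round $j$.

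The ballot $L_p$ lists $p$ and then the layers $R_{j-1}\setminus R_j$ for $j=f,\dots,1$. Each layer is listed in the order in which it is discovered by a search of $R_{j-1}$ that starts from $R_j$ and uses pairs with $\mu\ge\theta_j$.

Let $v\in R_{j-1}\setminus R_j$. There is a path from $p$ to $v$ whose pairs are supported by $L_p$ and have $\mu\ge\theta_j$. Therefore $S'(p,v)\ge\theta_j+\eta$. Every path from $v$ to $p$ enters $R_j$ by some pair $(a,b)$, which $L_p$ opposes. For that pair $M'(a,b)\le\lambda(a,b)-\eta\le\theta_j-\eta$. Therefore $S'(v,p)\le\theta_j-\eta$. ∎

**Proof of Theorem 5.4.** Suppose first that $w_P\ge w_B$, and apply Lemma 5.5 with $\delta=w_P-w_B$. If some $p\in A$ lies in $Z$, the promoter casts $L_p$, and $p$ wins by part 2. Otherwise the blocker casts $L^*$, and no member of $Z$ wins by part 1.

Now suppose that $w_P<w_B$, and take $\delta=w_B-w_P-\frac13$. If some $p\in A$ lies outside $Z$, the blocker casts $L_p$. By part 2 with $\eta=\frac13$, the candidate $p$ is the only winner.

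Otherwise $A\subseteq Z$, and the promoter casts $L^*$. Let $M'$ be the final margins. Obtain $M''$ from $M'$ by adding $\frac13$ on the pairs that $L^*$ supports and subtracting $\frac13$ on the others. Then $M''\succeq_{L^*}M-\delta$, so $M''$ has a winner $p\in A\subseteq Z$. Path strengths in $M'$ and $M''$ differ by at most $\frac13$, so $S'(p,v)\ge S'(v,p)-\frac23$ for all $v\ne p$. These strengths are integers, so $p$ also wins in $M'$.

In each case we used only an inequality of the form $M'\succeq_L M+c$, and transferring weight to the side casting $L$ preserves it. ∎

The case $w_P=0$, $Z=C\setminus\{p\}$ shows that identical ballots suffice whenever a coalition can make $p$ the unique winner. This disagrees with a claim in the preprint [13]. The proof above does not use any result from that preprint.

**Theorem 5.6.** *For Schulze's method, the four online manipulation problems are in P. The two online bribery problems with both prices and weights are NP-complete, and the other six are in P.*

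**Proof.** Manipulation is decided by Theorem 5.4.

For bribery, consider separately each legal decision about the current voter. If that voter is not bribed, add the ballot to $M$. If the voter is bribed, give the voter's weight to the briber's side. Then give the briber's side the largest total weight of future voters that the remaining limit can buy, and give the adversary the rest.

If the briber's side wins in Theorem 5.4, the briber buys such a set of voters and has them all cast $L$. If the other side wins, the adversary reveals its ballot $L$ for every future voter. No briber can buy more weight than we allotted, so by the last sentence of Theorem 5.4 the briber fails.

Without prices, the largest purchasable weight is found by taking the heaviest voters. Without weights, it is found by taking the cheapest. With both, guessing an affordable set of voters and applying Theorem 5.4 puts the problem in NP.

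For hardness, Schulze's method coincides with plurality when there are two candidates. Both priced, weighted online bribery problems for plurality are NP-complete already in that case [10, Theorem 5.4]. ∎

## References

[1] J. Bartholdi, C. Tovey, and M. Trick. The computational difficulty of manipulating an election. *Social Choice and Welfare* 6, 1989.

[2] F. Brandt, M. Brill, and P. Harrenstein. Tournament solutions. In *Handbook of Computational Social Choice*. Cambridge University Press, 2016.

[3] C. Cleveland, B. de Keijzer, and M. Polukarov. The complexity of strategic behavior in primary elections. arXiv:2602.10290, 2026.

[4] V. Conitzer, T. Sandholm, and J. Lang. When are elections with few candidates hard to manipulate? *Journal of the ACM* 54, 2007.

[5] E. Dickey, A. Psomas, and A. Terzoglou. Stable Voting is PSPACE-complete. arXiv:2607.14366, 2026.

[6] E. Elkind. Subgame-perfect Nash equilibria of plurality voting with abstention: a PSPACE-completeness result for restricted ballots. arXiv:2609.24292, 2026.

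[7] P. Faliszewski, E. Hemaspaandra, and L. Hemaspaandra. How hard is bribery in elections? *Journal of Artificial Intelligence Research* 35, 2009.

[8] S. Gaspers, T. Kalinowski, N. Narodytska, and T. Walsh. Coalitional manipulation for Schulze's rule. *AAMAS*, 2013.

[9] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online manipulation of sequential elections. *Journal of Computer and System Sciences* 80, 2014.

[10] E. Hemaspaandra, L. Hemaspaandra, and J. Rothe. The complexity of online bribery in sequential elections (extended abstract). *TARK*, 2019; arXiv:1907.09108. Full version: arXiv:1906.08308. Theorem numbers refer to the extended abstract.

[11] J. Kleinberg and É. Tardos. *Algorithm Design*, Chapter 8. Addison-Wesley, 2006.

[12] D. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica* 21, 1953.

[13] C. Menton and P. Singh. Manipulation and control complexity of Schulze voting. arXiv:1206.2111, 2012.

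[14] J. Müller and S. Kosub. A note on the complexity of manipulating weighted Schulze voting. arXiv:1808.09226, 2018.

[15] D. Parkes and L. Xia. A complexity-of-strategic-behavior comparison between Schulze's rule and ranked pairs. *AAAI*, 2012.

[16] M. Schulze. A new monotonic, clone-independent, reversal symmetric, and Condorcet-consistent single-winner election method. *Social Choice and Welfare* 36, 2011.

[17] K. Sornat, V. Vassilevska Williams, and Y. Xu. Fine-grained complexity and algorithms for the Schulze voting method. *EC*, 2021.

[18] L. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.

[19] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.

[20] L. Xia and V. Conitzer. Stackelberg voting games: computational aspects and paradoxes. *AAAI*, 2010.

[21] L. Xia, M. Zuckerman, A. Procaccia, V. Conitzer, and J. Rosenschein. Complexity of unweighted coalitional manipulation under some common voting rules. *IJCAI*, 2009.
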